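\documentclass[a4paper,11pt]{article}
\usepackage[a4paper,hmargin=2.8cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\wt}{\widetilde}

\title{Mean-field dynamics of fermions with pairing: a short proof}
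\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider interacting fermions in the coupled mean-field and semiclassical scaling, initially close to a pure quasi-free state with nonzero pairing. Marcantoni, Porta and Sabin proved that the correlation functions of such a system follow the Hartree-Fock-Bogoliubov equation, assuming commutator bounds in Hilbert-Schmidt norm. We give a short, self-contained proof of their theorem, with the same rate and the same dependence on time, under weaker hypotheses. It needs no cancellation of exchange or pairing terms and no auxiliary many-body dynamics. It also shows that these terms can be removed from the effective equation without loss of accuracy, which had been left open.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider a gas of about $N\gg1$ fermions in $\mathbb{R}^3$, released at time zero from a trap whose volume is of order one. The Pauli principle forces the momenta to be of order $N^{1/3}$. If the coupling is chosen so that kinetic and interaction energies are comparable, and time is measured on the scale on which a particle crosses the trap, the $n$-particle component of the state evolves according to
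\begin{equation}\label{eq:S}
i\eps\partial_t\psi_t^{(n)}=\Big(-\sum_{i=1}^n\eps^2\Delta_i+\frac1N\sum_{1\le i<l\le n}V(x_i-x_l)\Big)\psi_t^{(n)}\;,\qquad \eps=N^{-1/3}\;.
\end{equation}
For large $N$, one expects a nearly quasi-free state to remain nearly quasi-free, so that \eqref{eq:S} reduces to a nonlinear equation for the two-point functions.

For Slater determinants, this is the Hartree-Fock equation. It was derived in \cite{EESY} for short times and analytic potentials. Benedikter, Porta and Schlein \cite{BPS} reached all times, for regular potentials, by exploiting trace-norm bounds on the commutators of the one-particle density matrix with position and momentum. Other versions of the proof were given in \cite{PP,BD}. Mixed states were treated in \cite{BJPSS}, where the commutators are only controlled in Hilbert-Schmidt norm, and extended gases in \cite{FPS}.

A general pure quasi-free state is described by a one-particle density matrix $\omega_N$ together with a pairing matrix $\alpha_N$. The effective evolution is then the Hartree-Fock-Bogoliubov (HFB) equation; see \cite{BSS} for its well-posedness and \cite{CLS} for its semiclassical limit. Marcantoni, Porta and Sabin \cite{MPS} derived it from \eqref{eq:S}, assuming $\|\alpha_N\|_\HS\le CN^{1/3}$ and commutator bounds in Hilbert-Schmidt norm. To our knowledge, theirs is the only proof of this result. It begins with an exact computation of the growth of the number of excitations around the HFB state, in which all quadratic terms have to cancel. Next, a system of commutator estimates is propagated along the nonlinear flow. Finally, following \cite{BJPSS}, moments of the number of excitations are bounded for an auxiliary many-body dynamics, and transferred to the true one by an induction.

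In this paper we prove the same theorem without these steps. The argument rests on three observations.

First, the exchange and pairing potentials have Hilbert-Schmidt norm $O(N^{-1/2})$, which is smaller than $\eps$. Hence the HFB solution stays within $O(tN^{-1/6})$ of the initial datum transported by a \emph{linear} one-body flow. This is below the accuracy of the theorem, so we may count excitations around the transported state. Only one commutator has to be propagated, and no Bogoliubov transformation has to be differentiated.

Second, in the interaction picture of this linear flow, the generator is a superposition of squares $N^{-1}S^*S$, where $S$ is a Fourier mode of the density minus its mean-field value. On states with $n\le N^{2/3}$ excitations, $S$ has size $N^{1/3}\sqrt{n+1}$. The \emph{whole} generator therefore has size $\eps(n+1)$ there, and we never need to expand it.

Third, this information suffices for a Gronwall estimate on powers of $\min(\cN+1,N^{2/3})$, where $\cN$ counts the excitations. The cutoff is then removed by the conservation of the number of particles and the elementary inequality
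\begin{equation}\label{eq:elem}
x^k\le \min(x,N^{2/3})^{3k}+(x/N)^{2k}\;,\qquad x\ge1\;.
\end{equation}

Several ingredients are borrowed. The use of a fluctuation dynamics and of commutator bounds is due to \cite{BPS}, building on \cite{RS}; the latter also combines a cutoff with a rough a priori bound. Weights that saturate at $N^\gamma$ excitations belong to Pickl's counting method \cite{Pickl}, and were used for fermions in \cite{PP,HMP}. The smallness of the exchange term was observed in \cite{EESY,BPS,PP}. Completing the square in Fourier space is the classical device behind Onsager's lower bound. The last step of our proof, an expansion by Wick's theorem, follows \cite{BPS,MPS}. What is new is the way these tools are combined. No estimate from those papers is used as an input.

Section \ref{sec:fock} fixes the notation and proves two lemmas on Bogoliubov transformations. The theorem is stated in Section \ref{sec:main}. Section \ref{sec:fluct} bounds the number of excitations, and Section \ref{sec:proof} deduces the theorem.

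\section{Fock space, Bogoliubov transformations and quasi-free states}\label{sec:fock}

We recall the standard formalism, with the conventions of \cite{MPS}; see also \cite{Sol}.

\subsection{Fock space}

Let $\fh=L^2(\mathbb{R}^3\times\{1,\dots,M\})$. We write $\bx=(x,\sigma)$, and $\int d\bx$ includes the sum over the spin. The complex conjugate and the transpose of an operator $O$ on $\fh$ are $\overline O$ and $O^T$. The operator, Hilbert-Schmidt and trace norms are $\|\cdot\|$, $\|\cdot\|_\HS$ and $\|\cdot\|_{\tr}$.

On the fermionic Fock space $\cF=\bigoplus_{n\ge0}\fh^{\wedge n}$, with vacuum $\Omega$, we have the creation and annihilation operators $a^*(f)=\int d\bx\,f(\bx)a^*_\bx$ and $a(f)=a^*(f)^*$. They satisfy the canonical anticommutation relations, and $\|a(f)\|\le\|f\|_2$. We set
\[
d\Gamma(O)=\int d\bx d\by\,O(\bx;\by)a^*_\bx a_\by\;,\qquad \cN=d\Gamma(1)\;,\qquad \cD=\bigcap_{m\ge1}D(\cN^m)\;.
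\]
The $n$-particle component of $\eta\in\cF$ is $\eta^{(n)}$, and $\cF_{\le n}$ is the subspace with at most $n$ particles. The Hamiltonian $\cH_N$ acts on $\fh^{\wedge n}$ as the operator in \eqref{eq:S}.

For a Hilbert-Schmidt operator $B$, let $P(B)=\int d\bx d\by\,B(\bx;\by)a_\bx a_\by$. Then
\[
\|P(B)\eta\|\le\int d\by\,\|B(\cdot\,;\by)\|_2\,\|a_\by\eta\|\le\|B\|_\HS\|\cN^{1/2}\eta\|\;.
\]
Taking adjoints, we find that for all $\eta\in\cF_{\le n}$:
\begin{equation}\label{eq:basic}
\|P(B)\eta\|\,,\ \|P(B)^*\eta\|\le\sqrt{n+2}\,\|B\|_\HS\|\eta\|\;,\qquad \|d\Gamma(O)\eta\|\le n\|O\|\|\eta\|\;.
\end{equation}

\subsection{Bogoliubov transformations}

A Bogoliubov transformation is a unitary operator $R$ on $\cF$ such that
\begin{equation}\label{eq:bog}
R^*a(f)R=a(uf)+a^*(\overline{vf})\qquad\text{for all }f\in\fh\;,
\end{equation}
where $v$ is Hilbert-Schmidt and $\left(\begin{smallmatrix}u&\overline v\\ v&\overline u\end{smallmatrix}\right)$ is unitary on $\fh\oplus\fh$. In particular $\|u\|,\|v\|\le1$. The inverse $R^*$ is a Bogoliubov transformation as well, with $(u,v)$ replaced by $(u^*,v^T)$.

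The vector $R\Omega$ is called a pure quasi-free state. Its one-particle density matrix and its pairing matrix are defined by
\begin{equation}\label{eq:twopoint}
\omega(\bx;\by)=\langle R\Omega,a^*_\by a_\bx R\Omega\rangle\;,\qquad \alpha(\bx;\by)=\langle R\Omega,a_\by a_\bx R\Omega\rangle\;.
\end{equation}
By \eqref{eq:bog} and the unitarity of the block matrix,
\begin{equation}\label{eq:rel}
\omega=v^*v=1-u^*u\;,\qquad \alpha=v^*\overline u\;,\qquad \alpha\alpha^*=\omega(1-\omega)\;.
\end{equation}
Thus $\|\omega\|,\|\alpha\|\le1$, and $\|\omega\|_\HS^2+\|\alpha\|_\HS^2=\tr\omega$.

The following lemma is the only many-body estimate that involves the semiclassical structure.

\begin{lemma}[Fluctuations of a one-body observable]\label{lem:S}
Let $R$ be a Bogoliubov transformation and let $O$ be unitary on $\fh$. Then $S=R^*d\Gamma(O)R-\tr O\omega$ changes the number of particles by at most two, and for $\eta\in\cF_{\le n}$:
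\begin{equation}\label{eq:Sbound}
\|S\eta\|\le 2\big(n+\Lambda\sqrt{n+2}\,\big)\|\eta\|\;,\qquad \Lambda^2=\|\alpha\|_\HS^2+\tfrac12\|[O,\omega]\|_\HS^2\;.
\end{equation}
\end{lemma}

\begin{proof}
Insert \eqref{eq:bog} in $d\Gamma(O)$, and anticommute the two factors of the term of type $aa^*$. This gives
\begin{equation}\label{eq:Sformula}
S=d\Gamma\big(uOu^*-(vOv^*)^T\big)+P(vOu^*)+P(vO^*u^*)^*\;.
\end{equation}
The computation is purely algebraic for an operator $O$ of finite rank. For general $O$, apply it to $QOQ$ and let the finite-rank projection $Q$ increase to $1$. Since $v$ is Hilbert-Schmidt, the right-hand side converges on $D(\cN)$, and \eqref{eq:Sformula} holds there.

By \eqref{eq:rel} and the unitarity of $O$,
\[
\|vOu^*\|_\HS^2=\tr\omega O(1-\omega)O^*=\tr(\omega-\omega^2)+\tfrac12\|\omega-O\omega O^*\|_\HS^2=\Lambda^2\;.
\]
The same holds with $O^*$ in place of $O$. The claim now follows from \eqref{eq:basic}.
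\end{proof}

\begin{lemma}[A priori bound]\label{lem:apriori}
Let $R$ be a Bogoliubov transformation with $\tr\omega=N\ge1$. For every $k\in\mathbb{N}$ there is $C_k$, depending only on $k$, such that
\[
\|(\cN+N)^kR\eta\|+\|(\cN+N)^kR^*\eta\|\le C_k\|(\cN+N)^k\eta\|\qquad\text{for all }\eta\in D(\cN^k)\;.
\]
In particular, $R$ and $R^*$ leave $\cD$ invariant.
\end{lemma}

\begin{proof}
We use Lemma \ref{lem:S} with $O=1$, for which $\Lambda^2\le N$. It shows that $A=R^*(\cN+N)R$ changes the number of particles by at most two, and has norm at most $5(n+N)$ on $\cF_{\le n}$. Hence $\|A^k\eta^{(n)}\|\le5^k(n+2k+N)^k\|\eta^{(n)}\|$, and $A^k\eta^{(n)}$ is orthogonal to $A^k\eta^{(n')}$ if $|n-n'|>4k$. Summing over $n$ proves the bound for $R$, first for vectors with finitely many particles and then, $A^k$ being closed, in general. It applies to $R^*$ too, because $\|v^T\|_\HS^2=\|v\|_\HS^2=N$.
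\end{proof}

\subsection{Wick's theorem and the Hartree-Fock-Bogoliubov equation}

Let $a^\sharp$ stand for $a$ or $a^*$, and let $:\!\cdots\!:$ denote normal ordering. Wick's theorem, a direct consequence of the anticommutation relations, states that
\begin{equation}\label{eq:wick}
R^*a^{\sharp_1}_{\bx_1}\cdots a^{\sharp_{2j}}_{\bx_{2j}}R=\sum_{\mathcal P}\pm\prod_{(i,l)\in\mathcal P}\big\langle R\Omega,a^{\sharp_i}_{\bx_i}a^{\sharp_l}_{\bx_l}R\Omega\big\rangle\ :\!\prod_{i\text{ unpaired}}R^*a^{\sharp_i}_{\bx_i}R\!:\;.
\end{equation}
The sum runs over all sets $\mathcal P$ of disjoint pairs $i<l$ in $\{1,\dots,2j\}$, and the sign depends only on $\mathcal P$. Only complete pairings contribute to the vacuum expectation. Hence all correlation functions of $R\Omega$ are determined by $(\omega,\alpha)$.

The HFB equation reads
\begin{equation}\label{eq:HFB}
\begin{split}
i\eps\partial_t\omega_{N,t}&=[h_{\rm HF}(t),\omega_{N,t}]+\Pi_t\alpha_{N,t}^*-\alpha_{N,t}\Pi_t^*\;,\\
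i\eps\partial_t\alpha_{N,t}&=h_{\rm HF}(t)\alpha_{N,t}+\alpha_{N,t}\overline{h_{\rm HF}(t)}+\Pi_t(1-\overline{\omega_{N,t}})-\omega_{N,t}\Pi_t\;.
\end{split}
\end{equation}
Here $h_{\rm HF}(t)=-\eps^2\Delta+V*\rho_t-X_t$, with $\rho_t(x)=N^{-1}\sum_\sigma\omega_{N,t}(x,\sigma;x,\sigma)$ and
\[
X_t(\bx;\by)=\frac1NV(x-y)\omega_{N,t}(\bx;\by)\;,\qquad \Pi_t(\bx;\by)=\frac1NV(x-y)\alpha_{N,t}(\bx;\by)\;.
\]
Solutions are understood in the integral sense, with $\omega_{N,t}$ continuous in trace norm and $\alpha_{N,t}$ in Hilbert-Schmidt norm.

For bounded $V$, well-posedness is elementary (see \cite{BSS} for more singular potentials). The nonlinearity is locally Lipschitz in these norms. The trace of $\omega_{N,t}$ is conserved, because $\tr\Pi_t\alpha_{N,t}^*$ is real. Moreover, \eqref{eq:HFB} is the Heisenberg equation $i\eps\partial_t\Gamma_t=[H_t,\Gamma_t]$ for
\[
\Gamma_t=\begin{pmatrix}\omega_{N,t}&\alpha_{N,t}\\ \alpha_{N,t}^*&1-\overline{\omega_{N,t}}\end{pmatrix}\;,\qquad H_t=\begin{pmatrix}h_{\rm HF}(t)&\Pi_t\\ \Pi_t^*&-\overline{h_{\rm HF}(t)}\end{pmatrix}\;,
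\]
so $\Gamma_t$ remains a projection. Thus a solution starting from a pure quasi-free state is global, and consists at each time of the two-point functions of a pure quasi-free state $R_t\Omega$.

\section{Main result}\label{sec:main}

We normalize the Fourier transform by $V(x)=\int dp\,\hat V(p)e^{ip\cdot x}$, and denote the position operator by $\hat x$.

\begin{assumption}[Semiclassical structure]\label{ass}
Let $N\ge1$. The operators $\omega_N,\alpha_N$ are the one-particle density matrix and the pairing matrix of a pure quasi-free state $R_0\Omega$. They satisfy $\tr\omega_N=N$ and, with $C$ independent of $N$,
\begin{equation}\label{eq:ass}
\|\alpha_N\|_\HS+\sup_{p\in\mathbb{R}^3}\frac{\|[\omega_N,e^{ip\cdot\hat x}]\|_\HS}{1+|p|}+\|[\omega_N,\eps\nabla]\|_\HS\le CN^{1/3}\;.
\end{equation}
\end{assumption}

\begin{theorem}[Main result]\label{thm:main}
Let $V\in L^1(\mathbb{R}^3)$ be real and even, with $\int dp\,|\hat V(p)|(1+|p|^2)\le C$, and let Assumption \ref{ass} hold. Let $k\in\mathbb{N}$, and let $\xi\in\cF$ satisfy
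\[
\|\xi\|=1\;,\qquad \langle\xi,\cN^{3k}\xi\rangle\le K\;.
\]
Set $\psi_t=e^{-i\cH_Nt/\eps}R_0\xi$, and let $R_t\Omega$ be the quasi-free state given by the solution of \eqref{eq:HFB} with initial datum $(\omega_N,\alpha_N)$. For $1\le j\le k$, let $a^{\sharp_1}_{\bx_1}\cdots a^{\sharp_{2j}}_{\bx_{2j}}$ be a normal-ordered monomial in which the numbers of creation and annihilation operators differ by $\delta\ge0$. Define
\[
E_t(\bx_1,\dots,\bx_{2j})=\big\langle\psi_t,a^{\sharp_1}_{\bx_1}\cdots a^{\sharp_{2j}}_{\bx_{2j}}\psi_t\big\rangle-\big\langle R_t\Omega,a^{\sharp_1}_{\bx_1}\cdots a^{\sharp_{2j}}_{\bx_{2j}}R_t\Omega\big\rangle\;.
\]
Then, for all $t\ge0$:
\begin{equation}\label{eq:main}
\int d\bx_1\cdots d\bx_{2j}\,|E_t(\bx_1,\dots,\bx_{2j})|^2\le C(j)\exp\big(d(j)e^{ct}\big)\,N^{j-2/3-\max(1/3,\,\delta/6)}\;.
\end{equation}
The constant $c$ depends only on $V$, while $C(j)$ and $d(j)$ depend only on $j$ and on the constants $C,K$ in the hypotheses.
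\end{theorem}

\begin{remark}
The conclusion is that of \cite[Theorem 3.3]{MPS}, where $\delta$ is called $p$. The hypotheses are weaker in three respects. We require $3k$ moments of $\cN$, instead of $13k/2$ for even $k$ and $(13k+3)/2$ for odd $k$. We do not assume $\|[\alpha_N,\eps\nabla]\|_\HS\le CN$. Nor do we assume $\langle\psi_0,\cN\psi_0\rangle=N$.
\end{remark}

The Hartree-Bogoliubov (HB) equation is obtained by setting $X_t=\Pi_t=0$ in \eqref{eq:HFB}. Whether it is as accurate as the HFB equation, under Hilbert-Schmidt assumptions, was left open in \cite[Remark 3.6]{MPS}. Our proof shows that it is.

\begin{corollary}[The Hartree-Bogoliubov dynamics]\label{cor}
Theorem \ref{thm:main} remains true if \eqref{eq:HFB} is replaced by the HB equation. Moreover, with $C,d$ independent of $N$ and $t$, the two solutions satisfy
\[
\|\omega_{N,t}-\omega^{\rm HB}_{N,t}\|_\HS+\|\alpha_{N,t}-\alpha^{\rm HB}_{N,t}\|_\HS\le C\exp(de^{ct})\;.
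\]
\end{corollary}

From now on the hypotheses on $V$ and Assumption \ref{ass} are in force, and $t\ge0$. The letter $C$ denotes constants that depend only on the constants in these hypotheses; a subscript indicates any further dependence.

\section{The fluctuation dynamics}\label{sec:fluct}

\subsection{Reduction to a linear flow}

Let $(\omega_{N,t},\alpha_{N,t})$ solve \eqref{eq:HFB}. We write the direct potential as
\begin{equation}\label{eq:Phi}
\Phi_t:=V*\rho_t=\frac1N\int dp\,\hat V(p)\,\overline{z_t(p)}\,e^{ip\cdot\hat x}\;,\qquad z_t(p):=\tr e^{ip\cdot\hat x}\omega_{N,t}\;,
\end{equation}
and note that $|z_t(p)|\le N$. Regarding $\Phi_t$ as a given external field, we define the unitary operators $U_t$ on $\fh$ by
\[
i\eps\partial_tU_t=h_tU_t\;,\qquad U_0=1\;,\qquad h_t=-\eps^2\Delta+\Phi_t-\frac{V(0)}{2N}\;.
\]
The constant in $h_t$ is included for later convenience. The potential $\Phi_t$ is bounded and continuous in $t$. Therefore all time derivatives below can be justified in the interaction picture of the Laplacian, where the generators are bounded for any fixed number of particles. We set
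\[
\wt\omega_t=U_t\omega_NU_t^*\;,\qquad \wt\alpha_t=U_t\alpha_NU_t^T\;.
\]

\begin{lemma}[Exchange and pairing potentials are negligible]\label{lem:linear}
We have:
\begin{equation}\label{eq:linear}
\|\omega_{N,t}-\wt\omega_t\|_\HS+\|\alpha_{N,t}-\wt\alpha_t\|_\HS\le CtN^{-1/6}\;,\qquad \|\omega_{N,t}-\wt\omega_t\|_{\tr}\le CtN^{1/3}\;.
\end{equation}
\end{lemma}

\begin{proof}
Since $\overline{h_t}=h_t$, we can write \eqref{eq:HFB} as
\[
i\eps\partial_t\omega_{N,t}=[h_t,\omega_{N,t}]+r_t\;,\qquad i\eps\partial_t\alpha_{N,t}=h_t\alpha_{N,t}+\alpha_{N,t}h_t+r_t'\;,
\]
with
\[
\begin{split}
r_t&=-[X_t,\omega_{N,t}]+\Pi_t\alpha_{N,t}^*-\alpha_{N,t}\Pi_t^*\;,\\
r_t'&=N^{-1}V(0)\alpha_{N,t}-X_t\alpha_{N,t}-\alpha_{N,t}\overline{X_t}+\Pi_t(1-\overline{\omega_{N,t}})-\omega_{N,t}\Pi_t\;.
\end{split}
\]
The operators $\omega_{N,t}$ and $\alpha_{N,t}$ have operator norm at most $1$ and Hilbert-Schmidt norm at most $N^{1/2}$. Hence $\|X_t\|_\HS,\|\Pi_t\|_\HS\le\|V\|_\infty N^{-1/2}$, and
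\[
\|r_t\|_\HS+\|r_t'\|_\HS\le CN^{-1/2}\;,\qquad \|r_t\|_{\tr}\le C\;.
\]
By Duhamel's formula, with $U_{t,s}=U_tU_s^*$,
\[
\omega_{N,t}-\wt\omega_t=\frac1{i\eps}\int_0^tds\,U_{t,s}\,r_s\,U_{t,s}^*\;,\qquad \alpha_{N,t}-\wt\alpha_t=\frac1{i\eps}\int_0^tds\,U_{t,s}\,r_s'\,U_{t,s}^T\;.
\]
Taking norms gives \eqref{eq:linear}.
\end{proof}

\subsection{Propagation of the semiclassical structure}

Let $O_{t,p}=U_t^*e^{ip\cdot\hat x}U_t$.

\begin{proposition}[Commutator bound]\label{prp:comm}
There is $c_0\ge1$, depending only on $V$, such that for all $p\in\mathbb{R}^3$:
\[
\|[O_{t,p},\omega_N]\|_\HS\le Ce^{c_0t}(1+|p|)N^{1/3}\;.
\]
\end{proposition}

\begin{proof}
Let $\kappa^2=2\int dq\,|\hat V(q)||q|(1+|q|)$ and $c_0=1+2\kappa$. We have to bound
\[
\mu=\sup_{t\ge0,\ p\in\mathbb{R}^3}\frac{\|[O_{t,p},\omega_N]\|_\HS}{e^{c_0t}(1+|p|)}\;,
\]
which is finite because $\|\omega_N\|_\HS\le N^{1/2}$. Fix $t$ and $p$. For $0\le s\le t$, consider the Galilean boosts
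\[
T_s=e^{-i\eps(t-s)\Delta}\,e^{ip\cdot\hat x}\,e^{i\eps(t-s)\Delta}=e^{i\eps(t-s)|p|^2}\,e^{ip\cdot\hat x}\,e^{2\eps(t-s)p\cdot\nabla}\;.
\]
The unitary operators $G_s=U_s^*T_sU_s$ interpolate between $G_0=T_0$ and $G_t=O_{t,p}$. The Laplacian drops out of their derivative:
\[
\partial_sG_s=\frac i\eps U_s^*[\Phi_s,T_s]U_s=iA_sG_s\;,\qquad A_s:=\frac1\eps U_s^*\big(\Phi_s-T_s\Phi_sT_s^*\big)U_s=A_s^*\;.
\]
Thus $\partial_s(G_s^*\omega_NG_s)=-iG_s^*[A_s,\omega_N]G_s$. Since $\|[G,\omega_N]\|_\HS=\|G^*\omega_NG-\omega_N\|_\HS$ for unitary $G$, we obtain
\begin{equation}\label{eq:volterra}
\|[O_{t,p},\omega_N]\|_\HS\le\|[T_0,\omega_N]\|_\HS+\int_0^tds\,\|[A_s,\omega_N]\|_\HS\;.
\end{equation}

For $b\in\mathbb{R}^3$ we have $\|[e^{b\cdot\nabla},\omega_N]\|_\HS\le|b|\,\|[\nabla,\omega_N]\|_\HS$, as one sees from the kernels in momentum space. By \eqref{eq:ass}, the first term on the right of \eqref{eq:volterra} is therefore at most $C(1+t)(1+|p|)N^{1/3}$. For the second term, \eqref{eq:Phi} gives
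\[
A_s=\frac1{\eps N}\int dq\,\hat V(q)\,\overline{z_s(q)}\,\big(1-e^{2i\eps(t-s)p\cdot q}\big)\,O_{s,q}\;,
\]
so that $\|[A_s,\omega_N]\|_\HS\le\kappa^2|p|(t-s)e^{c_0s}\mu$. As $\int_0^tds\,(t-s)e^{c_0s}\le c_0^{-2}e^{c_0t}$, we conclude from \eqref{eq:volterra} that $\mu\le CN^{1/3}+\mu/4$. This proves the claim.
\end{proof}

\subsection{The generator}

Let $\cW_t=\bigoplus_{n\ge0}U_t^{\otimes n}$, and let $(u,v)$ be the operators associated with $R_0$. Then $\wt R_t=\cW_tR_0$ is the Bogoliubov transformation associated with $(uU_t^*,vU_t^*)$. By \eqref{eq:rel}, the two-point functions of $\wt R_t\Omega$ are $\wt\omega_t$ and $\wt\alpha_t$. We define the fluctuation dynamics by
\begin{equation}\label{eq:U}
\cU_N(t)=\wt R_t^*\,e^{-i\cH_Nt/\eps}R_0=R_0^*\,\cW_t^*e^{-i\cH_Nt/\eps}\,R_0\;.
\end{equation}
The operator $\cW_t^*e^{-i\cH_Nt/\eps}$ commutes with $\cN$. Using Lemma \ref{lem:apriori} twice, we get
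\begin{equation}\label{eq:apriori}
\|(\cN+N)^k\cU_N(t)\xi\|\le C_kN^k\|(\cN+1)^k\xi\|\;.
\end{equation}

\begin{proposition}[The generator as a superposition of squares]\label{prp:gen}
For $\xi\in\cD$, the vector $\xi_t=\cU_N(t)\xi$ belongs to $\cD$ and solves $i\eps\partial_t\xi_t=(\cL_t-e_t)\xi_t$, where $e_t$ is a real number and
\begin{equation}\label{eq:L}
\cL_t=\frac1{2N}\int dp\,\hat V(p)\,S_{t,p}^*S_{t,p}\;,\qquad S_{t,p}=R_0^*d\Gamma(O_{t,p})R_0-z_t(p)\;.
\end{equation}
The operator $\cL_t$ is symmetric, and changes the number of particles by at most four. If $n+1\le N^{2/3}$ and $\eta,\eta'\in\cF_{\le n+4}$, then
\begin{equation}\label{eq:Lbound}
|\langle\eta,\cL_t\eta'\rangle|\le C\eps\,e^{2c_0t}(n+1)\|\eta\|\|\eta'\|\;.
\end{equation}
\end{proposition}

\begin{proof}
The function $\hat V$ is real and even. Expanding the square and using \eqref{eq:Phi}, we find
\[
\frac1{2N}\int dp\,\hat V(p)\Big|\sum_{i=1}^ne^{ip\cdot x_i}-z_t(p)\Big|^2=\frac1N\sum_{i<l}V(x_i-x_l)+\frac{nV(0)}{2N}-\sum_{i=1}^n\Phi_t(x_i)+e_t\;,
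\]
with $e_t=(2N)^{-1}\int dp\,\hat V(p)|z_t(p)|^2$. The right-hand side is the restriction of $\cH_N-d\Gamma(h_t)+e_t$ to $\fh^{\wedge n}$. It is bounded by $C(n+N)^2$, and $R_0\xi\in\cD$, so we can differentiate $\cW_t^*e^{-i\cH_Nt/\eps}R_0\xi$ sector by sector. Since $\cW_t^*d\Gamma(e^{ip\cdot\hat x})\cW_t=d\Gamma(O_{t,p})$, this gives \eqref{eq:L}.

We now apply Lemma \ref{lem:S} with $O=O_{t,p}$. By \eqref{eq:ass} and Proposition \ref{prp:comm}, we have $\Lambda\le Ce^{c_0t}(1+|p|)N^{1/3}$. The operator $S_{t,p}$ differs from the operator $S$ of that lemma by a constant, whose modulus is
\[
|\tr O_{t,p}\omega_N-z_t(p)|\le\|\wt\omega_t-\omega_{N,t}\|_{\tr}\le CtN^{1/3}
\]
by Lemma \ref{lem:linear}. In particular, $S_{t,p}$ changes the number of particles by at most two. If $n+1\le N^{2/3}$, then $n+4\le4N^{1/3}\sqrt{n+1}$, and \eqref{eq:Sbound} yields
\[
\|S_{t,p}\eta\|\le Ce^{c_0t}(1+|p|)N^{1/3}\sqrt{n+1}\,\|\eta\|\qquad\text{for }\eta\in\cF_{\le n+4}\;.
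\]
Inserting this bound for $\eta$ and $\eta'$ in \eqref{eq:L}, and using $N^{2/3}/N=\eps$, we obtain \eqref{eq:Lbound}.
\end{proof}

\subsection{Bound on the growth of fluctuations}

\begin{proposition}[Moments of the number of excitations]\label{prp:mom}
For all $k\in\mathbb{N}$ and $\xi\in D(\cN^{3k/2})$:
\begin{equation}\label{eq:mom}
\langle\cU_N(t)\xi,(\cN+1)^k\cU_N(t)\xi\rangle\le\exp\big(C_ke^{2c_0t}\big)\langle\xi,(\cN+1)^{3k}\xi\rangle\;.
\end{equation}
\end{proposition}

\begin{proof}
Let $f(n)=\min(n+1,N^{2/3})^{3k}$ and $\xi_t=\cU_N(t)\xi$. Suppose first that $\xi\in\cD$. By Proposition \ref{prp:gen},
\[
\frac d{dt}\langle\xi_t,f(\cN)\xi_t\rangle=\frac i\eps\sum_{|n-n'|\le4}\big(f(n')-f(n)\big)\langle\xi_t^{(n)},\cL_t\xi_t^{(n')}\rangle\;.
\]
By symmetry, it is enough to estimate the terms with $n<n'\le n+4$. Such a term vanishes unless $n+1<N^{2/3}$, which is the range covered by \eqref{eq:Lbound}. In that range,
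\[
0\le f(n')-f(n)\le(n+5)^{3k}-(n+1)^{3k}\le C_k\frac{f(n)}{n+1}\;.
\]
Therefore, since $f$ is nondecreasing,
\[
\Big|\frac d{dt}\langle\xi_t,f(\cN)\xi_t\rangle\Big|\le C_ke^{2c_0t}\sum_{n<n'\le n+4}f(n)\|\xi_t^{(n)}\|\|\xi_t^{(n')}\|\le C_ke^{2c_0t}\langle\xi_t,f(\cN)\xi_t\rangle\;.
\]
Gronwall's lemma gives
\begin{equation}\label{eq:trunc}
\langle\xi_t,f(\cN)\xi_t\rangle\le\exp\big(C_ke^{2c_0t}\big)\langle\xi,f(\cN)\xi\rangle\;.
\end{equation}
As $f$ is bounded, \eqref{eq:trunc} extends by density to all $\xi\in\cF$.

It remains to remove the cutoff. Inequality \eqref{eq:elem} is obvious for $1\le x\le N^{2/3}$. For $x>N^{2/3}$, its right-hand side equals $N^{2k}+(x/N)^{2k}\ge2x^k$. Hence
\[
\langle\xi_t,(\cN+1)^k\xi_t\rangle\le\langle\xi_t,f(\cN)\xi_t\rangle+N^{-2k}\|(\cN+1)^k\xi_t\|^2\;.
\]
We bound the first term by \eqref{eq:trunc}. By \eqref{eq:apriori}, the second is at most $C_k\langle\xi,(\cN+1)^{2k}\xi\rangle$. This proves \eqref{eq:mom}.
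\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set $c=2c_0$. We write $D(t)$ for quantities of the form $C(j)\exp(d(j)e^{ct})$, with constants as in the statement. By \eqref{eq:U}, $\psi_t=\wt R_t\xi_t$ with $\xi_t=\cU_N(t)\xi$. We take the expectation of \eqref{eq:wick}, with $R=\wt R_t$, in the state $\xi_t$. As the monomial is normal-ordered, each pair contributes a kernel of $\wt\omega_t$ if it joins an $a^*$ to an $a$. Otherwise it contributes a kernel of $\wt\alpha_t$ or of its complex conjugate.

\medskip
\noindent\emph{Incomplete pairings.} Suppose that $2r$ indices are unpaired, with $1\le r\le j$. For $m+m'=2r$, consider the function
\[
g=\langle a_{\bx_1}\cdots a_{\bx_m}\xi_t,\,a_{\by_1}\cdots a_{\by_{m'}}\xi_t\rangle\;.
\]
We have $\int d\bx_1\cdots d\bx_m\|a_{\bx_1}\cdots a_{\bx_m}\xi_t^{(n+m)}\|^2\le(n+m)^m\|\xi_t^{(n+m)}\|^2$. Decomposing into sectors, and using the Cauchy-Schwarz inequality and Proposition \ref{prp:mom}, we get
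\[
\|g\|_2\le\sum_{n\ge0}(n+2r)^r\|\xi_t^{(n+m)}\|\|\xi_t^{(n+m')}\|\le\langle\xi_t,(\cN+2r)^r\xi_t\rangle\le D(t)\;.
\]
By \eqref{eq:bog}, the expectation of the normal-ordered factor in \eqref{eq:wick} is a sum of $4^r$ terms. Up to a sign and the order of the variables, each is obtained from such a $g$ by applying an operator of norm at most one in every variable. Thus this expectation has $L^2$ norm at most $D(t)$. It is multiplied by $j-r\le j-1$ two-point kernels.

\medskip
\noindent\emph{Complete pairings.} Their sum is the correlation function of $\wt R_t\Omega$. The correlation function of $R_t\Omega$ is the same sum, with $(\omega_{N,t},\alpha_{N,t})$ in place of $(\wt\omega_t,\wt\alpha_t)$. We subtract the two by replacing one factor at a time. Each resulting term contains $j-1$ two-point kernels and one kernel of $\wt\omega_t-\omega_{N,t}$ or $\wt\alpha_t-\alpha_{N,t}$, possibly conjugated. The latter has $L^2$ norm at most $Ct$, by Lemma \ref{lem:linear}.

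\medskip
\noindent\emph{Conclusion.} We have written $E_t$ as a sum of terms whose number depends only on $j$. Each term is a product of functions of disjoint sets of variables: one function of $L^2$ norm at most $D(t)$, and at most $j-1$ two-point kernels. By \eqref{eq:ass} and Lemma \ref{lem:linear}, these kernels satisfy
\[
\|\wt\omega_t\|_\HS^2\,,\ \|\omega_{N,t}\|_\HS^2\le N\;,\qquad \|\wt\alpha_t\|_\HS^2\,,\ \|\alpha_{N,t}\|_\HS^2\le C(1+t)^2N^{2/3}\;.
\]
Let $b\le j-1$ be the number of kernels of type $\omega$ in a given term. Each of them uses one $a^*$ and one $a$, so we also have $b\le j-\delta/2$. Hence $b\le j-\max(1,\delta/2)$, and the squared $L^2$ norm of the term is at most
\[
D(t)\,N^{b}N^{\frac23(j-1-b)}=D(t)\,N^{\frac23(j-1)+\frac b3}\le D(t)\,N^{j-2/3-\max(1/3,\,\delta/6)}\;.
\]
Summing over the terms proves \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
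The HB flow also preserves pure quasi-free states and the trace of $\omega_{N,t}$. Apart from these facts, equation \eqref{eq:HFB} entered the argument only through Lemma \ref{lem:linear}. The proof of that lemma applies to the HB equation, with $r_t=0$ and $r_t'=N^{-1}V(0)\alpha^{\rm HB}_{N,t}$. This gives the first claim. For the second, take $\xi=\Omega$ and $j=1$. The power of $N$ in \eqref{eq:main} is then zero for both $\delta=0$ and $\delta=2$. Both solutions are thus within $C\exp(de^{ct})$ of the two-point functions of the same state $\psi_t$, and the triangle inequality concludes the proof.
\end{proof}

\end{document}
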